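\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{known}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\fL}{\mathfrak L}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}

\begin{document}

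\title[Mordell--Weil over infinitely many torsion fields]{A Mordell--Weil theorem over the torsion fields of infinitely many abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a number field $K$. Larsen proved that the group of points of $A$ over $K(A_\tor)$ is free modulo torsion. We show that this remains true after adjoining the torsion points of \emph{all} elliptic curves over all number fields of bounded degree. If $A$ is geometrically simple with commutative endomorphism ring, one may adjoin the torsion points of all abelian varieties of dimension at most $\dim A$ over these fields. One may also adjoin the fields cut out by the \'etale cohomology of any smooth projective variety, or of suitable infinite families of such varieties. The proof replaces Serre's theorem on homotheties by a uniform bound for Frobenius-equivariant cocycles on closed subgroups of arbitrary products of $\ell$-adic linear groups of bounded dimension.
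\end{abstract}

\maketitle

\section{Introduction}

Number fields are subfields of a fixed $\Qb$, and $\Gal_L$ is the absolute Galois group of a field $L$. For an algebraic group $G$, we write $G_\tor$ for its geometric torsion points and $\End(G)$ for its geometric endomorphisms. For an abelian group $M$ we put $M_\tf=M/M_\tor$. The free abelian group of countably infinite rank is $\Z^{(\N)}$.

\subsection{Known results}

Let $A$ be an abelian variety over a number field $K$. Larsen \cite{La} proved that $A(K(A_\tor))_\tf$ is free. By taking products, the same holds over the torsion field of finitely many abelian varieties. Habegger \cite{Ha} obtained the case of elliptic curves over $\Q$ from a lower bound for heights. Bays, Hart and Pillay \cite[Lemma A.7]{BHP} treated $A\times\Gm^t$. For finitely generated ground fields of characteristic zero, see Im and Larsen \cite[Proposition 2.3]{IL}.

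The strongest extension known to me over number fields is the following. A semiabelian variety $G$ is \emph{almost split} if it is geometrically isogenous to the product of a torus and an abelian variety. For a subgroup $\Gamma\subset G(\Qb)$, let $\Gamma_\sat$ be the group of points having a positive multiple in $\End(G)\cdot\Gamma$.

\begin{known}[Checcoli--Dill {\cite[Theorem 2]{CD}}]
Let $G$ be an almost split semiabelian variety over a number field $K$, let $\Gamma\subset G(\Qb)$ have finite rank, and let $L$ be a finite extension of $K(\Gamma_\sat)$. Then $G(L)/\Gamma_\sat$ is free.
\end{known}

In each of these results the field comes from a single algebraic group. One cannot pass to infinitely many groups by taking a limit, since an increasing union of free groups need not be free. Infinite families were considered by Ozeki--Taguchi \cite{OT} and Asayama--Taguchi \cite{AT}. They bound, for each prime $\ell$, the order of the $\ell$-power torsion that is adjoined, and they prove that there are no nonzero divisible points. This does not imply freeness \cite{AT}.

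\subsection{New results}

We need two invariants. Suppose that $A$ is geometrically simple and that the division algebra $\End(A)\otimes\Q$ has dimension $m^2$ over its centre. Put
\[
\delta(A)=\dim A/m .
\]
Then $\delta(A)\ge1$, and $\delta(A)=\dim A$ if $\End(A)$ is commutative. Put $\delta(\Gm)=0$. For a nonzero almost split $G$, let $\delta(G)$ be the minimum of $\delta$ over its geometrically simple isogeny factors.

For an abelian variety $B\neq0$ over a number field, pass to a finite extension over which $B$ is semistable. Let $a(B)$ be the largest dimension of the abelian part of the reduction at a place of \emph{bad} reduction, with $a(B)=0$ if there is no such place. Always $a(B)<\dim B$.

Let $\Q^{(n)}$ be the compositum of all number fields of degree at most $n$. For $\delta\ge0$, let $F_{n,\delta}$ be the field generated over $\Q^{(n)}$ by the following.
\begin{enumerate}
\item[(I)] The fields cut out by $H^i_{\text{\'et}}(Y_{\Qb},\Q_\ell)$, for all primes $\ell$, all $i\le n$, and all smooth projective varieties $Y$ over number fields of degree $\le n$ such that $b_i(Y)\le n$ and $Y$ has good reduction at all places above two primes $p<p'\le n$. These primes may depend on $Y$.
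\item[(II)] The torsion points of all abelian varieties $B$ over number fields of degree $\le n$ such that $\dim B\le n$ and $a(B)<\delta$.
\end{enumerate}
The field cut out by a representation is the fixed field of its kernel, and good reduction means the existence of a smooth projective model. The fields $F_{n,\delta}$ increase with $n$ and $\delta$. Every finite extension of $F_{n,\delta}$ lies in some $F_{n',\delta}$.

\begin{thm}\label{t:main}
Let $A\ne0$ be an abelian variety over a number field $K$, let $n\ge[K:\Q]$, and put $F=F_{n,\delta(A)}$. Then $A(F)$ is the direct sum of its torsion subgroup and a free abelian group. For all sufficiently large $n$ we have $F\supset K(A_\tor)$ and
\[
A(F)\cong(\Q/\Z)^{2\dim A}\oplus\Z^{(\N)}.
\]
\end{thm}

Freeness of $A(F)_\tf$ passes to subfields of $F$ containing $K$. So Theorem~\ref{t:main} contains Larsen's theorem, and it has the following immediate consequence.

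\begin{cor}\label{c:examples}
Let $A$ be an abelian variety over a number field $K$, and let $d\ge1$. Then $A(F)_\tf$ is free if $F$ is generated over $K$ by any of the following, or by all of them together:
\begin{enumerate}
\item[(a)] the torsion points of all elliptic curves over all number fields of degree $\le d$;
\item[(b)] the torsion points of all abelian varieties over $K$ of dimension $\le d$ with good reduction above two fixed primes;
\item[(c)] the fields cut out by $H^i_{\text{\rm\'et}}(Y_{\Qb},\Q_\ell)$ for all $i$ and $\ell$, where $Y$ is any fixed smooth projective variety over $K$;
\item[(d)] when $A$ is geometrically simple and $\End(A)$ is commutative, the torsion points of all abelian varieties of dimension $\le\dim A$ over all number fields of degree $\le d$.
\end{enumerate}
\end{cor}

Parts (a) and (d) have no hypothesis on reduction. Part (c) does not assume semisimplicity or any other conjecture. In (a) one may also allow all $B$ of bounded dimension with real multiplication by a field of degree $\dim B$. Indeed, that field acts on the rational character group of the toric part of each reduction, so $a(B)=0$.

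For elliptic curves and Jacobians we can determine the group over a field that involves no auxiliary parameter.

\begin{cor}\label{c:jac}
Let $A$ be an elliptic curve over a number field $K$, or a geometrically simple Jacobian of a curve over $K$ with $\End(A)$ commutative. Put $g=\dim A$. Let $F$ be generated over $K$ by the torsion points of all $g$-dimensional abelian varieties over $K$. Then $A(F)\cong(\Q/\Z)^{2g}\oplus\Z^{(\N)}$.
\end{cor}

The theorem of Checcoli and Dill extends in the same way. Their theorem is used in the proof of the next statement and nowhere else.

\begin{thm}\label{t:div}
Let $G\neq0$ be an almost split semiabelian variety over a number field $K$, and let $\Gamma\subset G(\Qb)$ have finite rank. Let $n\ge[K:\Q]$ and $F=F_{n,\delta(G)}$. Then $G(F(\Gamma_\sat))/\Gamma_\sat$ is free.
\end{thm}

Finally, we make the cohomological bound behind Larsen's theorem uniform.

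\begin{thm}\label{t:uniform}
Let $g\ge1$ and let $q_1,q_2$ be powers of distinct primes. There is an effectively computable integer $e=e(g,q_1,q_2)\ge1$ with the following property. Let $K$ be a field of characteristic zero with discrete valuations $v_1,v_2$ whose residue fields have $q_1,q_2$ elements. Let $\cB$ be any set of abelian varieties over $K$ of dimension $\le g$ with good reduction at $v_1$ and $v_2$. Put $F=K(B_\tor:B\in\cB)$. Then
\[
e\cdot H^1(\Gal(F/K),A[m])=0\qquad\text{for all }A\in\cB\text{ and }m\ge1.
\]
If $P\in A(F)$ has a positive multiple in $A(K)$, then $eP\in A(K)+A_\tor$. If $K$ is finitely generated, then $A(F)_\tf$ is free.
\end{thm}

This bound appears to be new even for $\cB=\{A\}$. The general bounds known to me depend on $A$ through the constant in Serre's homothety theorem. For elliptic curves over $\Q$, an absolute bound is due to Lombardo and Tronto \cite{LT}.

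\subsection{Method and limits}

The link between freeness and Kummer theory is as in \cite{La}, following Bashmakov and Ribet \cite{Ri}. Larsen kills cohomology with central elements of the Galois group. Baril Boudreau and Petersen \cite{BP} do the same for a semisimple compatible system in positive characteristic. We do not know that our Galois groups have suitable central elements.

We use instead an idea of Serre \cite{Se} from Lie algebra cohomology. Frobenius has weight zero on the endomorphisms of a pure representation, but nonzero weight on a Tate module. Theorem~\ref{t:group} turns this into an integral bound that is independent of the number of representations. The main new step is Lemma~\ref{l:small}.

The bound on $\dim B$ in (II) cannot be dropped. The Weil restrictions to $K$ of a CM elliptic curve, from all finite extensions of $K$, have $a(B)=0$, and their torsion points generate $\Qb$. I do not know whether the condition $a(B)<\delta(A)$ can be dropped. Larsen's question whether $A(K(A_\tor))$ itself always has infinite rank is not settled here.

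\section{Equivariant cocycles}

Let $N$ be a profinite group with a continuous automorphism $\phi$. An \emph{$(N,\phi)$-module} is a finite discrete $N$-module $M$ with an additive automorphism, also written $\phi$, such that $\phi(xz)=\phi(x)\phi(z)$ for $x\in N$ and $z\in M$. A \emph{$\phi$-cocycle} is a continuous map $c\colon N\to M$ satisfying
\[
c(xy)=c(x)+x\,c(y),\qquad c(\phi(x))=\phi\,c(x).
\]
If $c$ vanishes on a closed normal subgroup $N'$ with $\phi(N')=N'$, then $c$ is inflated from a $\phi$-cocycle $N/N'\to M^{N'}$. For an invertible matrix $x$, we write $\Ad x$ for conjugation by $x$ on the matrix algebra.

\begin{thm}\label{t:group}
Let $p$ be a prime and $d\ge1$. Let $f,h\in\Z[1/p][X]$ be monic, with constant terms in $\Z[1/p]^\times$. Suppose that no root of $h$ is a root of $f$ or a root of unity. Then there is an effectively computable integer $e=e(p,d,f,h)\ge1$ with the following property.

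Let $\Pi$ be a profinite group, $N$ a closed normal subgroup, and $\phi\in\Pi$, acting on $N$ by conjugation. Let
\[
\rho_i\colon\Pi\to\GL_{d_i}(\Z_{\ell_i})\qquad(i\in I)
\]
be any family of continuous representations, with $\ell_i$ prime and $d_i\le d$. Let $\ell\ne p$ be a prime, and put $I_\ell=\{i:\ell_i=\ell\}$. Let $M$ be an $(N,\phi)$-module of $\ell$-power order, generated by $d$ elements as an abelian group. Assume that
\begin{enumerate}
\item[(i)] $h(\phi)M=0$;
\item[(ii)] $f(\Ad\rho_i(\phi))=0$ for all $i\in I_\ell$;
\item[(iii)] $N\cap\bigcap_{i\in I_\ell}\ker\rho_i$ acts trivially on $M$.
\end{enumerate}
Then $e$ kills every $\phi$-cocycle $N\to M$ that vanishes on $N\cap\bigcap_{i\in I}\ker\rho_i$.
\end{thm}

In the next three lemmas, $N$ is a closed subgroup of a finite product $\prod_i\GL_{d_i}(\Z_{\ell_i})$ with $d_i\le d$. The automorphism $\phi$ is conjugation by an element $\Phi$ of this product that normalises $N$. We fix an $(N,\phi)$-module $M$ of $\ell$-power order and a $\phi$-cocycle $c\colon N\to M$.

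\begin{lemma}\label{l:other}
Suppose that all $\ell_i\ne\ell$ and that $N$ acts trivially on $M$. Then $d!\,(\phi^{d!}-1)\,c=0$.
\end{lemma}

\begin{proof}
Here $c$ is a homomorphism. Let $P$ be a Sylow pro-$\ell$ subgroup of $N$, so that $c(P)=c(N)$. Since Sylow subgroups are conjugate, there is $y\in N$ such that $\Psi=y\Phi$ normalises $P$. For $x\in N$ we have $c(\Psi x\Psi^{-1})=\phi\,c(x)$.

The image $P_i$ of $P$ in the $i$th factor meets the pro-$\ell_i$ congruence subgroup trivially. So $P_i$ is a finite $\ell$-group, and it consists of monomial matrices in a suitable basis over $\Qb_{\ell_i}$. The subgroup $Q_i$ generated by the $d!$-th powers in $P_i$ is therefore diagonal. The component $\Psi_i$ normalises $Q_i$, so it permutes the isotypic subspaces for $Q_i$, of which there are at most $d$. Thus $\Psi_i^{d!}$ preserves each of them and commutes with $Q_i$.

It follows that $\Psi^{d!}x^{d!}\Psi^{-d!}=x^{d!}$ for all $x\in P$. Apply $c$ to this identity.
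\end{proof}

For the next two lemmas, suppose that all $\ell_i=\ell$, and put $R=\prod_i\Mat_{d_i}(\Z_\ell)$. Let $f,h\in\Z_\ell[X]$ satisfy $f(\Ad\Phi)=0$ on $R$ and $h(\phi)=0$ on $M$.

\begin{lemma}\label{l:small}
Let $r\ge0$ and $m\ge1$ be such that $\ell^r\in(f,h)$ and $X^m-1\in(fh,\ell^{r+2})$ in $\Z_\ell[X]$. Then $\ell^r(\phi^m-1)\,c=0$.
\end{lemma}

\begin{proof}
Put $\lambda=\ell^{r+2}$. The maps $\exp$ and $\log$ are inverse bijections between $\lambda R$ and the pro-$\ell$ group $1+\lambda R$.

\emph{Step 1: a congruence subgroup adapted to $N$.}
On $R\oplus M$ consider the operators $[x]=(\Ad x,x)$ for $x\in N$, and $[\phi]=(\Ad\Phi,\phi)$. They satisfy $[\phi(x)]=[\phi][x][\phi]^{-1}$. Let $\cA\subset\End_{\Z_\ell}(R\oplus M)$ be the $\Z_\ell$-span of the group they generate. It is a finite $\Z_\ell$-algebra. Define
\[
H=\{x\in N:\ x\in1+\lambda R\ \text{ and }\ [x]\in1+\lambda\cA\}.
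\]
This is the kernel of $N\to(R/\lambda R)^\times\times(\cA/\lambda\cA)^\times$. It is a closed normal pro-$\ell$ subgroup of $N$, and $\phi(H)=H$.

Since $(fh)([\phi])=0$, we have $[\phi]^m\in1+\lambda\cA$. So for $x\in N$ we have $\phi^m(x)\equiv x\bmod\lambda R$ and $[\phi^m(x)]\equiv[x]\bmod\lambda\cA$. That is,
\begin{equation}\label{e:comm}
x^{-1}\phi^m(x)\in H\qquad\text{for all }x\in N.
\end{equation}

\emph{Step 2: a Lie lattice.}
Let $\fL\subset\lambda R$ be the $\Z_\ell$-span of $\log H$. It is stable under $\cA$. For $x\in H$ we may therefore write $\Ad x=1+\lambda u$ with $u\fL\subset\fL$. Then
\[
\ad(\log x)=\log(\Ad x)=\lambda\sum_{j\ge1}\frac{(-\lambda)^{j-1}}{j}\,u^j
\]
maps $\fL$ into $\lambda\fL$. Hence $[\fL,\fL]\subset\lambda\fL$.

The degree $j$ term of the Campbell--Hausdorff series, multiplied by $\ell^{j-1}$, is a $\Z_\ell$-linear combination of Lie monomials \cite[Ch.~II, \S8, no.~1]{Bou}. For $j\ge2$ each of these monomials involves both variables. Since $\lambda/\ell=\ell^{r+1}$, we obtain, for all $s\ge0$,
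\begin{equation}\label{e:bch}
\log(\exp\xi\,\exp\eta)\equiv\xi+\eta\pmod{\ell^{2s+r+1}\fL}\qquad(\xi,\eta\in\ell^s\fL).
\end{equation}

\emph{Step 3: generating the $\ell^r$-th powers.}
Choose a multiple $b=\sum_jb_jX^j$ of $h$ in $\Z_\ell[X]$ with $b\equiv\ell^r\pmod f$. For $x\in H$ put
\[
w(x)=\prod_j\phi^j(x)^{b_j}\in H,
\]
with the factors in increasing order of $j$. By \eqref{e:bch},
\[
\log w(x)\equiv b(\Ad\Phi)\log x=\ell^r\log x\pmod{\ell^{r+1}\fL}.
\]
So the elements $\log w(x)$ lie in $\ell^r\fL$, and they span it by Nakayama's lemma.

Let $H'$ be the closed subgroup of $H$ generated by the $w(x)$. We claim that $H'\supset\exp(\ell^r\fL)$. Given $\xi\in\ell^{r+j}\fL$ with $j\ge0$, write $\xi=\sum_k\ell^jt_k\log w(x_k)$ with $t_k\in\Z_\ell$. Put $y=\prod_kw(x_k)^{\ell^jt_k}\in H'$. By \eqref{e:bch},
\[
y^{-1}\exp\xi\in\exp(\ell^{r+j+1}\fL).
\]
Iterating from $j=0$ and passing to the limit proves the claim. In particular, $x^{\ell^r}\in H'$ for every $x\in H$.

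\emph{Step 4: the cocycle.}
Let $C\subset M$ be the $\cA$-submodule generated by $c(H)$. The group $H$ acts trivially on $C/\lambda C$, so $c$ induces a continuous $\phi$-equivariant homomorphism $\bar c\colon H\to C/\lambda C$. Since $h$ divides $b$, we have $\bar c(w(x))=b(\phi)\bar c(x)=0$. Thus $\bar c(H')=0$, and Step 3 gives $\ell^r\bar c=0$. Therefore $\ell^rC\subset\ell^{r+2}C$, which forces $\ell^rC=0$.

Finally, let $x\in N$ and $y=x^{-1}\phi^m(x)$. Then
\[
(\phi^m-1)\,c(x)=c(xy)-c(x)=x\,c(y),
\]
and this lies in $C$ by \eqref{e:comm}.
\end{proof}

For large $\ell$ we use a theorem of Guralnick \cite[Theorem A]{Gu}: if a finite group has no nontrivial normal $\ell$-subgroup, then each of its faithful representations of dimension at most $\ell-2$ in characteristic $\ell$ is semisimple.

\begin{lemma}\label{l:large}
Suppose that $\ell\ge2d+3$, that $(f,h)=\Z_\ell[X]$, that $h(1)\in\Z_\ell^\times$, and that $M$ is generated by $d$ elements as an abelian group. Then $c=0$.
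\end{lemma}

\begin{proof}
The hypotheses on $M$ pass to subquotients. Filtering $M$ by the $\ell^jM$, we may assume that $M$ is an $\F_\ell$-vector space of dimension $\le d$. Filter $N$ by the kernels of the projections to the first $j$ factors, $j=1,2,\dots$. By inflation, it suffices to treat the successive quotients. So we may assume that there is only one factor, and $R=\Mat_{d_1}(\Z_\ell)$.

Let $\F_\ell^{d_1}=W_0\supset W_1\supset\cdots$ be the radical series of $\F_\ell^{d_1}$ as an $N$-module. It is preserved by $\Phi$. Let $J\subset R$ consist of the matrices whose reduction maps each $W_j$ into $W_{j+1}$. Then $J$ is stable under $\Ad\Phi$, and we have $J^2\subset J$ and $J^d\subset\ell R\subset J$. Put $U_j=N\cap(1+J^j)$ for $j\ge1$. The $U_j$ form a basis of neighbourhoods of the identity. The map $x\mapsto x-1$ embeds $U_j/U_{j+1}$ in $J^j/J^{j+1}$. So $U_j/U_{j+1}$ is an abelian $\ell$-group killed by $f(\phi)$, and $U=U_1$ is pro-$\ell$.

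We first show that $c$ vanishes on $U$. The powers of the augmentation ideal of $U$ define a finite $\phi$-stable filtration of $M$, and $U$ acts trivially on its graded pieces. It therefore suffices to show that a continuous $\phi$-equivariant homomorphism $\gamma$ from $U$ to such a piece is zero. Each quotient $\gamma(U_j)/\gamma(U_{j+1})$ is killed by both $f(\phi)$ and $h(\phi)$, so it is zero. As $\gamma(U_j)=0$ for large $j$, we get $\gamma=0$.

The group $U$ is the kernel of the action of $N$ on the semisimple module $W=\bigoplus_jW_j/W_{j+1}$. So the finite group $\bar N=N/U$ has no nontrivial normal $\ell$-subgroup. Replace $M$ by $M^U$ and regard $c$ as a cocycle on $\bar N$. It defines an extension $0\to M\to E\to\F_\ell\to0$ of $\bar N$-modules. The module $W\oplus E$ is faithful and has dimension at most $2d+1\le\ell-2$. By Guralnick's theorem the extension splits. Hence $c(x)=xz-z$ for some $z\in M$.

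The identity $c(\phi(x))=\phi\,c(x)$ now says that $(\phi-1)z\in M^N$. Since $h(1)$ is a unit, $\phi-1$ is bijective on $M$ and on $M^N$. So $z\in M^N$ and $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:group}]
For monic $u,u'\in\Z[1/p][X]$ without a common root, let $\res(u,u')$ be the absolute value of the numerator of their resultant. It is a positive integer in the ideal $(u,u')$.

Let $c$ be a $\phi$-cocycle as in the statement. Its zero set and the kernel of the action on $M$ are open in $N$. By compactness, we may assume that $I$ is finite. We may then replace $N$ by its image in $\prod_i\GL_{d_i}(\Z_{\ell_i})$.

Let $N'$ be the kernel of the projection of $N$ to the factors indexed by $I_\ell$. By (iii) and Lemma~\ref{l:other}, the integer $e_1=d!\,\res(h,X^{d!}-1)$ kills $c|_{N'}$. So $e_1c$ is inflated from a $\phi$-cocycle on $N/N'\subset\prod_{i\in I_\ell}\GL_{d_i}(\Z_\ell)$.

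Let $\Sigma$ be the finite set of primes other than $p$ that are less than $2d+3$ or divide $\res(f,h)\res(X-1,h)$. If $\ell\notin\Sigma$, then $e_1c=0$ by Lemma~\ref{l:large}. For $\ell\in\Sigma$, let $r_\ell$ be the $\ell$-adic valuation of $\res(f,h)$. Let $m_\ell$ be the order of the unit $X$ in the finite ring $\Z_\ell[X]/(fh,\ell^{r_\ell+2})$. By Lemma~\ref{l:small}, the integer $\ell^{r_\ell}\res(h,X^{m_\ell}-1)$ kills $e_1c$. We may therefore take
\[
e=d!\,\res(h,X^{d!}-1)\prod_{\ell\in\Sigma}\ell^{r_\ell}\res(h,X^{m_\ell}-1).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:uniform}}

We recall Pontryagin's criterion \cite[Ch.~IV, Theorem 2.3]{EM}: a countable torsion-free abelian group is free if all its subgroups of finite rank are free.

For the first assertion of the theorem, we may assume that $m$ is a power of a prime $\ell$. Choose $v\in\{v_1,v_2\}$ whose residue field $\F_q$ has characteristic $p\ne\ell$. Let $\phi\in\Gal(F/K)$ be an arithmetic Frobenius element at a place above $v$.

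There are only finitely many monic polynomials $\prod_i(X-\alpha_i)\in\Z[X]$ of degree $\le2g$ with all $|\alpha_i|=q^{1/2}$. Let $h$ be their product, and let $f$ be the product of the associated polynomials $\prod_{i,j}(X-\alpha_i/\alpha_j)$. Since $\alpha_i\bar\alpha_i=q$, both $f$ and $h$ lie in $\Z[1/p][X]$ and have unit constant term. The roots of $f$ have absolute value $1$, and those of $h$ do not. By Weil's theorem, $h(\phi)$ kills $T_\ell B$ and $f(\Ad\phi)$ kills $\End(T_\ell B)$ for every $B\in\cB$.

Let $c\colon\Gal(F/K)\to A[m]$ be a continuous cocycle. As $h(1)A[m]\subset(\phi-1)A[m]$, the cocycle $h(1)c$ is cohomologous to a cocycle $c'$ with $c'(\phi)=0$. Then $c'(\phi x\phi^{-1})=\phi\,c'(x)$ for all $x$, so $c'$ is a $\phi$-cocycle.

Apply Theorem~\ref{t:group} with $N=\Pi=\Gal(F/K)$ and the family of Tate modules, at all primes, of all members of $\cB$. Condition (iii) holds because $A\in\cB$. We conclude that the positive integer $|h(1)|\,e(p,2g,f,h)$ kills the class of $c$. Let $e$ be the product of these integers for $q=q_1$ and $q=q_2$.

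If $P\in A(F)$ and $mP\in A(K)$, apply this to the cocycle $\sigma\mapsto\sigma P-P$. It gives $eP\in A(K)+A[m]$.

Finally, let $K$ be finitely generated, and let $\Lambda\subset A(F)_\tf$ have finite rank. There is a finite extension $K'\subset F$ of $K$ such that every point representing an element of $\Lambda$ has a positive multiple in $A(K')$. Extend $v_1,v_2$ to $K'$ and apply what we have proved over $K'$. Multiplication by some positive integer then embeds $\Lambda$ in $A(K')_\tf$, which is free by the Mordell--Weil--N\'eron theorem. Pontryagin's criterion completes the proof.\qed

\section{Kummer theory over $F_{n,\delta}$}

Throughout this section, $G$ is either $\Gm$ or a geometrically simple abelian variety $A$. We assume that $G$ and all its endomorphisms are defined over a number field $K$, and that $n\ge[K:\Q]$ and $n\ge\dim G$. Put
\[
\Pi=\Gal_{\Q^{(n)}}.
\]
This is a closed normal subgroup of $\Gal_\Q$ contained in $\Gal_K$, and $\Gal_\Q/\Pi$ has exponent dividing $n!$.

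\subsection{Frobenius elements}

Fix a prime $p$ and an embedding $\iota\colon\Qb\to\Qb_p$. Let $B$ be an abelian variety of dimension $\le n$ over a number field of degree $\le n$. By Raynaud's criterion \cite[Exp.~IX, 4.7]{SGA7}, $B$ becomes semistable over the field of its $15$-torsion. The toric part of its reduction splits over a further extension of bounded degree.

Now $\Q_p$ has only finitely many extensions of each degree. So there is one finite extension $k$ of $\Q_p$, containing $\iota(\Q^{(n)})$, over which every such $B$ has split semistable reduction. Let $\F_q$ be the residue field of $k$. A lift of $x\mapsto x^q$ to $\Gal_k$ restricts, through $\iota$, to an element $\phi\in\Pi$. We call $\phi$ a \emph{Frobenius element above $p$}.

Let $S$ be the identity component of the special fibre of the N\'eron model of $B$ over $k$. It is an extension of an abelian variety $B_0$ by $\Gm^t$. For $\ell\ne p$, the module $T_\ell S$ is the module of inertia invariants of $T_\ell B$, and $\phi$ acts on it as the Frobenius endomorphism of $S$. The quotient $T_\ell B/T_\ell S$ has rank $t$ and trivial action \cite[Exp.~IX, \S\S2--3]{SGA7}. So the characteristic polynomial of $\phi$ on $T_\ell B$ is
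\begin{equation}\label{e:charpoly}
\chi_B(X)=(X-1)^t(X-q)^tP_{B_0}(X),
\end{equation}
where $P_{B_0}\in\Z[X]$ is the Weil polynomial of $B_0$. It is independent of $\ell\ne p$, and for fixed $\phi$ it takes only finitely many values as $B$ varies. We also put $\chi_{\Gm}=X-q$.

\begin{lemma}\label{l:eigen}
For infinitely many primes $p$ there is a Frobenius element above $p$ such that $A$ has good reduction over $k$ and $\chi_A$ has at least $2\delta(A)$ distinct roots.
\end{lemma}

\begin{proof}
Fix a prime $\ell$. Choose a finite extension $K'$ of $K(A[\ell^2])$ such that the Zariski closure $\mathbf G$ of the image of $\Gal_{K'}$ in $\GL(V)$ is connected, where $V=T_\ell A\otimes\Qb_\ell$. By Faltings \cite{Fa}, $\mathbf G$ is reductive and its commutant is $\End(A)\otimes\Qb_\ell$. This algebra is a product of copies of $\Mat_m(\Qb_\ell)$, with $m$ as in the definition of $\delta(A)$. Hence $V=\bigoplus_jV_j^{\oplus m}$, where the $V_j$ are irreducible and pairwise non-isomorphic.

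By Pink \cite[Corollary 5.11]{Pi}, each $V_j$ is minuscule: its weights form a single orbit under the Weyl group. So the weights of $V_j$ have multiplicity one, and distinct $V_j$ have no weight in common. Thus $V$ has $\sum_j\dim V_j=2\delta(A)$ distinct weights.

The elements of $\mathbf G$ with at least $2\delta(A)$ distinct eigenvalues therefore form a nonempty Zariski open set, stable under conjugation. By Chebotarev's theorem, it contains $\mathrm{Frob}_w$ for infinitely many places $w\nmid\ell$ of $K'$ of good reduction. The eigenvalues of $\mathrm{Frob}_w$ lie in the torsion-free group $1+\ell^2\overline\Z_\ell$. So every positive power of $\mathrm{Frob}_w$ also has at least $2\delta(A)$ distinct eigenvalues.

Choose $\iota$ inducing $w$. Some positive power of $\phi$ acts on $V$ as a positive power of $\mathrm{Frob}_w$, and the lemma follows.
\end{proof}

\subsection{Stable torsion subgroups}

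We use the isogeny theorem of Masser and W\"ustholz \cite[Theorem II]{MW} in the following form. Given $A/K$ and $D\ge1$, there is an integer $b_1\ge1$ such that, whenever $[K':K]\le D$ and $A'$ is $K'$-isogenous to $A$, some isogeny $A'\to A$ has kernel killed by $b_1$. Turning stable subgroups into endomorphisms, as we do next, is a device of Tate and Zarhin.

\begin{lemma}\label{l:isogeny}
Let $\phi$ be a Frobenius element above $p$, and let $h_0\in\Z[X]$. Suppose that some root of $\chi_A$ other than $1$ is not a root of $h_0$. Then there is an integer $b\ge1$ that, for every prime $\ell\ne p$, kills every finite $\Pi$-stable subgroup $C\subset A[\ell^\infty]$ with $h_0(\phi)C=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: $C$ is defined over a field of bounded degree.}
Put $g=\dim A$, and let $\rho_\ell$ be the representation on $T_\ell A$. The group $Q_\ell=\rho_\ell(\Gal_K)/\rho_\ell(\Pi)$ is a compact $\ell$-adic Lie group of exponent dividing $n!$, so it is finite.

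Let $\ell>n$, and let $r\le n$ be a prime. A Sylow $r$-subgroup of $Q_\ell$ is a quotient of a finite $r$-subgroup of $\GL_{2g}(\Z_\ell)$. The latter is monomial over $\Qb_\ell$, so it has an abelian subgroup of index $\le(2g)!$ generated by $2g$ elements. The Sylow subgroup thus has order at most $(2g)!\,(n!)^{2g}$. Hence $|Q_\ell|$ is bounded independently of $\ell$. The stabiliser of $C$ in $\Gal_K$ has index at most $|Q_\ell|$.

Apply the isogeny theorem to $A/C$, and let $\epsilon\in\End(A)$ be the composite $A\to A/C\to A$. It is an isogeny, and
\begin{equation}\label{e:eps}
b_1\ker\epsilon\subset C\subset\ker\epsilon,
\end{equation}
with $b_1$ independent of $\ell$ and $C$.

\emph{Step 2: $\epsilon^{-1}$ has bounded denominator.}
Let $S$ be the identity component of the reduction of $A$ over $k$, and let $\pi$ be its Frobenius endomorphism. The ring $\End(S)$ is a finitely generated free $\Z$-module, because it embeds in the product of the endomorphism rings of the toric and abelian parts. The N\'eron property gives a ring homomorphism $\End(A)\to\End(S)$.

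By \eqref{e:charpoly}, every root of $\chi_A$ other than $1$ is an eigenvalue of $\pi$. So $\theta=h_0(\pi)$ is nonzero. Since $\End(A)\otimes\Q$ is a division algebra, the map $x\mapsto\theta x$ from $\End(A)\otimes\Q$ to $\End(S)\otimes\Q$ is injective. The inverse image of $\End(S)$ is therefore finitely generated. So there is $b_2\ge1$ such that, for $x\in\End(A)\otimes\Q$,
\begin{equation}\label{e:denom}
\theta x\in\End(S)\quad\Longrightarrow\quad b_2x\in\End(A).
\end{equation}

By \eqref{e:eps}, $b_1h_0(\phi)$ kills $\ker\epsilon$, whose $\ell$-primary part is $\epsilon^{-1}T_\ell A/T_\ell A$. So $b_1h_0(\phi)\epsilon^{-1}$ maps $T_\ell A$ into itself. It also preserves the inertia invariants of $T_\ell A\otimes\Q_\ell$. Hence $b_1\theta\epsilon^{-1}$ maps $T_\ell S$ into itself.

An endomorphism of $S$ that kills $S[\ell]$ is divisible by $\ell$. It follows that $ub_1\theta\epsilon^{-1}\in\End(S)$ for some integer $u$ prime to $\ell$. By \eqref{e:denom}, $ub_1b_2\epsilon^{-1}\in\End(A)$, so $ub_1b_2$ kills $\ker\epsilon$. Since $C$ is an $\ell$-subgroup of $\ker\epsilon$, it is killed by $b=b_1b_2$.
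\end{proof}

\subsection{Equivariant homomorphisms}

\begin{prop}\label{p:hom}
Put $F=F_{n,\delta(G)}$. There is an integer $e\ge1$ such that, for every closed normal subgroup $N$ of $\Pi$, every continuous $\Pi$-equivariant homomorphism $c\colon N\to G_\tor$ vanishing on $N\cap\Gal_F$ is killed by $e$.
\end{prop}

\begin{proof}
Let $\cR$ be the family of representations of $\Pi$ on the lattices $H^i_{\text{\'et}}(Y_{\Qb},\Z_\ell)_\tf$ and $T_\ell B$, for all $\ell$ and all $(Y,i)$ and $B$ occurring in (I) and (II). These lattices have rank $\le2n$, and the intersection of the kernels is $\Gal_F$.

\emph{Step 1: separating eigenvalues.}
Say that a Frobenius element $\phi$ above $p$ \emph{separates} a subfamily $\cR'\subset\cR$ if there is a monic $f\in\Z[1/p][X]$ with unit constant term such that:
\begin{itemize}
\item $f(\Ad\rho(\phi))=0$ for every $\ell$-adic $\rho\in\cR'$ with $\ell\ne p$;
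\item some root of $\chi_G$ is neither a root of $f$ nor a root of unity.
\end{itemize}
We claim that $\cR=\cR_1\cup\dots\cup\cR_s$, where each $\cR_j$ is separated by two Frobenius elements above distinct primes.

Divide the representations of type (I) according to the pair $p<p'\le n$. Consider one such subfamily, and any Frobenius element $\phi$ above $p$. By smooth proper base change and Deligne's theorem \cite{De}, the characteristic polynomial of $\phi^{-1}$ on $H^i$ has integer coefficients, and its roots have absolute value $q^{i/2}$. As $i$ and $b_i$ are bounded, only finitely many polynomials occur. Their roots divide powers of $q$.

So the operators $\Ad\rho(\phi)$ have only finitely many characteristic polynomials, all in $\Z[1/p][X]$ and with constant term $\pm1$. Let $f$ be their product. Its roots have absolute value $1$, while $\chi_G$ has a root of absolute value $q^{1/2}$ or $q$. Thus $\phi$ separates the subfamily. The same holds above $p'$.

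Type (II) occurs only when $G=A$. Choose $\phi,\phi'$ above distinct primes as in Lemma~\ref{l:eigen}. Divide the varieties $B$ into finitely many classes according to their polynomials \eqref{e:charpoly} at $\phi$ and at $\phi'$. In one class, let $f$ be the common characteristic polynomial of $\Ad\phi$. Its roots are the ratios of roots of $\chi_B$, so again $f\in\Z[1/p][X]$ and $f(0)=\pm1$.

If $t=0$, then $f$ has no root of absolute value $q^{1/2}$. If $t>0$, its roots of that absolute value are $\alpha/1$ and $q/\alpha=\bar\alpha$, where $\alpha$ is a root of $P_{B_0}$. These are all roots of $P_{B_0}$, so the number of distinct ones is at most
\[
2\dim B_0\le2a(B)<2\delta(A).
\]
But $\chi_A$ has at least $2\delta(A)$ distinct roots of absolute value $q^{1/2}$. So $\phi$ separates this class, and so does $\phi'$. This proves the claim.

\emph{Step 2: one subfamily.}
Let $\Pi_j$ be the intersection of the kernels of the members of $\cR_j$. We find $e_j\ge1$ that kills every continuous $\Pi$-equivariant homomorphism $c\colon N\to G_\tor$ vanishing on $N\cap\Pi_j$, for every closed normal subgroup $N$ of $\Pi$.

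The image of $c$ is finite. Taking primary components, we may assume that it lies in $G[\ell^\infty]$, provided that our bound is independent of $\ell$. One of the two chosen Frobenius elements that separate $\cR_j$ lies above a prime $p\ne\ell$. Call it $\phi$, and let $f$ be its polynomial.

Factor $\chi_G=h_0h$ into monic polynomials in $\Z[X]$, where $h$ collects, with multiplicity, the roots that are neither roots of $f$ nor roots of unity. Then $h$ is nonconstant and has no root in common with $h_0$. Give $M=h_0(\phi)c(N)$ the trivial action of $N$ and the Galois action of $\phi$. It is generated by $2n$ elements and killed by $h(\phi)$, and $h_0(\phi)\circ c\colon N\to M$ is a $\phi$-cocycle. By Theorem~\ref{t:group}, this cocycle is killed by $e'=e(p,2n,f,h)$.

If $G=\Gm$, then $h_0=1$ and $e'c=0$. If $G=A$, then $C=e'c(N)$ is a finite $\Pi$-stable group killed by $h_0(\phi)$, and Lemma~\ref{l:isogeny} gives $be'c=0$. Let $e_j$ be the product of the bounds obtained from the two Frobenius elements.

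\emph{Step 3: all subfamilies.}
Let $c$ be as in the proposition. Put $N_0=N$ and $N_j=N_{j-1}\cap\Pi_j$. These groups are normal in $\Pi$, and $c$ vanishes on $N_s=N\cap\Gal_F$. If $e_{j+1}\cdots e_s\,c$ vanishes on $N_j$, then Step 2, applied to $N_{j-1}$, shows that $e_j\cdots e_s\,c$ vanishes on $N_{j-1}$. By descending induction, $e=e_1\cdots e_s$ kills $c$.
\end{proof}

\section{Proofs of the main results}

\begin{prop}\label{p:descent}
Let $G\ne0$ be an almost split semiabelian variety over a number field $K$. Let $n\ge1$ and $F=F_{n,\delta(G)}$. There is an integer $e\ge1$ with the following property. If $L/K$ is a Galois extension containing $K(G_\tor)$, and $P\in G(FL)$ has a positive multiple in $G(K)$, then $eP\in G(L)$.
\end{prop}

\begin{proof}
Choose a geometric isogeny $\psi=(\psi_i)\colon G\to\prod_iG_i$, where each $G_i$ is $\Gm$ or a geometrically simple abelian variety. Choose a number field $K'\supset K$ over which $\psi$, the $G_i$ and their endomorphisms are defined. Increasing $n$ only strengthens the statement, so we may assume that $n\ge[K':\Q]$ and $n\ge\dim G$. Put $\Pi=\Gal_{\Q^{(n)}}$, and let $e_i$ be the integer given by Proposition~\ref{p:hom} for $G_i$.

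For $\sigma\in\Gal_K$, the point $\sigma P-P$ is torsion and hence fixed by $\Gal_L$. So $c(\sigma)=\sigma P-P$ defines a continuous homomorphism $c\colon\Gal_L\to G_\tor$, and
\[
c(\tau\sigma\tau^{-1})=\tau(\sigma\tau^{-1}P-\tau^{-1}P)=\tau\,c(\sigma)\qquad(\sigma\in\Gal_L,\ \tau\in\Gal_K).
\]
The group $N=\Gal_L\cap\Pi$ is closed and normal in $\Pi$, and $c$ vanishes on $N\cap\Gal_F=\Gal_{FL}$. Since $F\subset F_{n,\delta(G_i)}$, Proposition~\ref{p:hom} shows that $e_i$ kills $\psi_i(c(N))$. Thus $\deg\psi\cdot\prod_ie_i$ kills $c(N)$.

Every $\sigma\in\Gal_L$ satisfies $\sigma^{n!}\in N$. So $e=n!\,\deg\psi\cdot\prod_ie_i$ kills $c$, which means that $eP\in G(L)$.
\end{proof}

For the rank we use a standard argument based on Hilbert's irreducibility theorem, in the spirit of Frey and Jarden \cite{FJ}.

\begin{lemma}\label{l:rank}
Let $A$ be an abelian variety over a number field $K$. Let $C$ be a smooth projective geometrically integral curve over $K$, with a nonconstant $K$-morphism $\psi\colon C\to A$ and a $K$-morphism $t\colon C\to\mathbb P^1$ of degree $d\ge1$. Suppose that $F$ contains every extension of $K$ of degree $\le d$ and that $A(F)_\tf$ is free. Then $A(F)$ has infinite rank.
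\end{lemma}

\begin{proof}
Let $E\subset F$ be the compositum of the extensions of $K$ of degree $\le d$. It embeds in a finite extension of $\Q_p$, so $A(E)_\tor$ is finite. Suppose that $A(F)$ has finite rank. Then $A(E)$ is finitely generated, so it lies in $A(K')$ for some finite extension $K'/K$.

By Hilbert's irreducibility theorem, there are infinitely many $t_0\in K$ such that $t^{-1}(t_0)$ consists of $d$ points permuted transitively by $\Gal_{K'}$. Let $Q$ lie in such a fibre. Then $\psi(Q)\in A(E)\subset A(K')$, so $\psi$ is constant on the fibre. Hence $d\,\psi(Q)$ is the sum of $\psi$ over the fibre. This sum is independent of $t_0$, because every morphism $\mathbb P^1\to A$ is constant. So the nonconstant morphism $[d]\circ\psi$ has an infinite fibre, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\Lambda\subset A(F)_\tf$ have finite rank. There is a finite extension $K'/K$ such that every point $P$ representing an element of $\Lambda$ has a positive multiple in $A(K')$. Apply Proposition~\ref{p:descent} over $K'$, with $L=K'(A_\tor)$. It gives $e\ge1$ such that $eP\in A(L)$ for all these $P$. Theorem~\ref{t:uniform}, applied over $K'$ with $\cB=\{A\}$, then gives $e'\ge1$ such that $e'eP\in A(K')+A_\tor$.

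So multiplication by $e'e$ embeds $\Lambda$ in the free group $A(K')_\tf$. By Pontryagin's criterion $A(F)_\tf$ is free, and hence $A(F)\cong A(F)_\tor\oplus A(F)_\tf$.

For large $n$, the pair $(Y,i)=(A,1)$ satisfies the conditions in (I). Then $F\supset K(A_\tor)$, so $A(F)_\tor\cong(\Q/\Z)^{2\dim A}$. By Bertini's theorem, $A$ contains a smooth projective geometrically integral curve over $K$. Lemma~\ref{l:rank} then shows that the rank is infinite for large $n$. It is countable because $F$ is countable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:jac}]
The field $F$ contains $K(A_\tor)$, and $A(F)_\tf$ is free by Corollary~\ref{c:examples}(d). Every extension of $K$ of degree $\le2g+1$ lies in the splitting field of a separable polynomial $u\in K[x]$ of degree $2g+1$. That splitting field is the $2$-torsion field of the $g$-dimensional Jacobian of $y^2=u(x)$, so it lies in $F$.

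If $g=1$, apply Lemma~\ref{l:rank} with $C=A$ and $d=2$. If $g\ge2$, let $C$ be the curve with Jacobian $A$, and let $\omega$ be a canonical divisor over $K$. Apply the lemma with $\psi(Q)=[(2g-2)Q-\omega]$, taking for $t$ the ratio of two independent regular differentials. This function has degree at most $2g-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:div}]
The group $\Gamma_\sat$ is divisible and contains $G_\tor$, and $G(\Qb)/\Gamma_\sat$ is countable and torsion-free. Let $\Lambda\subset G(F(\Gamma_\sat))/\Gamma_\sat$ have finite rank. Choose a finite extension $K'/K$ over which the following are defined: the endomorphisms of $G$, a maximal independent subset of $\Gamma$, and representatives of a maximal independent subset of $\Lambda$. Then $L=K'(\Gamma_\sat)$ is Galois over $K'$ and finite over $K(\Gamma_\sat)$.

Since $\Gamma_\sat$ is divisible, every element of $\Lambda$ has a representative $P\in G(FL)$ with a positive multiple in $G(K')$. By Proposition~\ref{p:descent} over $K'$, multiplication by some $e\ge1$ embeds $\Lambda$ in $G(L)/\Gamma_\sat$. This group is free by the theorem of Checcoli and Dill. So $\Lambda$ is free, and Pontryagin's criterion completes the proof.
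\end{proof}

\end{document}
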